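\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmI}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}[1]{{\overline{#1}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Gr}{\mathrm{Gr}}
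\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\conv}{conv}

\title{Second adjointness via Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the second adjointness for geometric Eisenstein series over the Fargues--Fontaine curve, due to Takaya and to Hamann--Hansen--Scholze. The earlier proofs reduce it to the second adjointness for $p$-adic groups, whose proof in this generality rests on the Fargues--Scholze construction of $L$-parameters. Our proof uses neither. The adjunction is easy in dominant degrees, and Hecke correspondences carry it to all other degrees.
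\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fargues and Scholze \cite{FS21} realized the smooth representation theory of $p$-adic groups as part of a theory of sheaves on the moduli stack of bundles over the Fargues--Fontaine curve. Parabolic induction and Jacquet modules extend to this setting as geometric Eisenstein series and geometric constant terms \cite{Ham22,HI24}, and Bernstein's second adjointness extends to an adjunction between them. In this paper, we give a simpler proof of this adjunction.

We first fix the setting. Let $G$ be a quasi-split connected reductive group over a non-archimedean local field $E$ of residual characteristic $p$, and let $P$ and $\ov P$ be opposite parabolic subgroups with $M=P\cap\ov P$. They give two correspondences between $\Bun_G$ and $\Bun_M$.
\[
\begin{tikzcd}
 & \Bun_P \arrow[ld,"\fp"'] \arrow[rd,"\fq"] & \\
\Bun_G & & \Bun_M \\
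 & \Bun_{\ov P} \arrow[lu,"\ov\fp"] \arrow[ru,"\ov\fq"'] &
\end{tikzcd}
\]
On \'etale sheaves of $\Lambda$-modules, put $\Eis_P=\fp_!\fq^*$, $\CT_P=\fq_!\fp^*$ and $\CT_{P*}=\fq_*\fp^!$, and similarly for $\ov P$. These are the unnormalized functors, and $\CT_{P*}$ is right adjoint to $\Eis_P$. Braden's construction gives a natural transformation $\beta\colon\CT_{\ov P*}\to\CT_P$.

\begin{thmI}\textup{(Theorem \ref{thm:main})}\label{thmI}
Let $\Lambda$ be a torsion $\bZ[\frac1p]$-algebra. Then $\beta\colon\CT_{\ov P*}\to\CT_P$ is an isomorphism. Consequently, $\Eis_P$ is left adjoint to $\CT_{\ov P}$ and preserves compact objects.
\end{thmI}

This theorem is due to Takaya \cite[Theorem 2.5]{Tak24} and, independently, to Hamann, Hansen and Scholze \cite[Theorem 3.2.1]{HHS24}. Their proofs, the only ones we know, have the same shape. An induction over parabolic subgroups and Newton points cuts the correspondence into three kinds of pieces. Two are handled by the local geometry of $\Bun_G$. The third is the second adjointness for $p$-adic groups with coefficients in $\Lambda$, which is imported from Dat, Helm, Kurinczuk and Moss \cite[Corollary 1.3]{DHKM24}. The main difficulty lies in this last input. Its proof uses Bernstein's theory, a finiteness theorem for moduli of $L$-parameters, and the excursion operators of \cite{FS21} together with their compatibility with parabolic induction. In particular, it uses the geometric Satake equivalence.

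We show that this input is unnecessary. The idea is already visible when $G=\GL_2$ and $P$ is a Borel subgroup. Let $\Delta(A)$ be the cofiber of $\beta(A)$, and let $\Delta_m(A)$ be its restriction to the pairs of line bundles with $\deg\mathcal L_1-\deg\mathcal L_2=m$. The representation-theoretic case is $m=0$. For $m>0$, the vanishing of $\Delta_m$ is the contraction property of the local charts of $\Bun_G$. Now let $\mathsf T$ be the Hecke operator given by elementary modifications at one point. Cutting $\mathbb P^1$ into a point and an affine line shows that
\[
\Delta_{m+1}(\mathsf TA)\ \text{ is an extension of twists of }\ \Delta_m(A)\ \text{ and }\ \Delta_{m+2}(A).
\]
Hence $\Delta_m=0$ for every $m$, by descending induction.

For general $G$, we replace $\mathbb P^1$ by a Schubert variety with its constant sheaf. If $\Delta$ is nonzero in some degree, a suitable Hecke correspondence shows that it is nonzero in a degree strictly closer to a fixed, very dominant point. This cannot go on forever.

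The geometric inputs from \cite{FS21} are listed in Theorems \ref{thm:BunG} and \ref{thm:Gr}. Compared with the earlier proofs, we add the compatibility of $\beta$ with one pullback and one proper pushforward. We remove the induction over Newton points and everything that goes into \cite{DHKM24}: no dual group, fusion product, excursion operator or Bernstein center appears. The second adjointness for $G(E)$ with torsion coefficients becomes a consequence of the theorem.

\subsection{The structure of the paper}
In Section \ref{sec:CT}, we construct $\beta$ and treat dominant degrees. In Section \ref{sec:main}, we study $\beta$ on Hecke correspondences and deduce Theorem \ref{thmI}. The sources of the ideas we use are discussed in Section \ref{ssc:rel}.

\subsection*{Notation}
As in \cite{FS21}, all $v$-stacks lie over an algebraic closure $\ov k$ of the residue field $k$ of $E$. Splitting $\Lambda$ into primary parts, we assume that it is killed by a power of a prime $\ell\ne p$. A sheaf on $X$ is an object of $\cD(X)=\cD_{\text{\'et}}(X,\Lambda)$, all functors are derived, and smooth means $\ell$-cohomologically smooth. We use the six functors of \cite{Sch17}, extended in \cite{GHW22} to non-representable maps such as $\fq$ (see \cite{HI24}). We fix a complete algebraically closed non-archimedean field $C$ over $\ov k$.

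Let $U$ be the unipotent radical of $P$ and $\Gamma$ the absolute Galois group of $E$. Fix a maximal split torus $S_0\subset M$ with centralizer $T$. Roots and the Weyl group $W$ are those of $(G,T)$ over $\ov E$. Let $S_M$ be the maximal split central torus of $M$, and put $\fa_M=X_*(S_M)_\bR$. We fix a $(W\rtimes\Gamma)$-invariant inner product $(\ ,\ )$ on $X_*(T)_\bR$, and a cocharacter $\lambda$ of $S_M$ which is positive on the roots in $U$.

\section{Geometric constant terms}\label{sec:CT}

\subsection{Moduli stacks of bundles}
In this section, we state what we need about $\Bun_G$. The points of $\Bun_G$ are the elements $b\in B(G)$, and the stratum $\Bun_G^b$ is open when $b$ is basic. The local chart $\cM_b$ of \cite[V.3]{FS21} classifies filtered $G$-bundles which have the same graded pieces as the Harder--Narasimhan filtration of $b$, in the opposite order. It has a projection $q_b\colon\cM_b\to[*/G_b(E)]$, with a section $s_b$ given by the split filtration.

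\begin{thm}[Fargues--Scholze]\label{thm:BunG}
The following hold for every connected reductive group $G$ over $E$ and every $b\in B(G)$.
\begin{enumerate}
\item \textup{\cite[Corollary V.2.3]{FS21}} The pullback $\cD(\Bun_G)\to\cD(\Bun_G\times\Spd C)$ is an equivalence.
\item \textup{\cite[Proposition V.2.2]{FS21}} The pullback along $[*/G_b(E)]\to\Bun_G^b$ is an equivalence.
\item \textup{\cite[Theorem V.3.7, Corollary V.4.3]{FS21}} The map $\cM_b\to\Bun_G$ is smooth, and the restriction map $q_{b*}B\to s_b^*B$ is an isomorphism for every $B\in\cD(\cM_b)$.
\end{enumerate}
\end{thm}

The last assertion is stated in \cite{FS21} on invariants under open pro-$p$ subgroups of $G_b(E)$, which is equivalent.

The \emph{degree} of an $M$-bundle $\cE$ is the vector $\deg\cE\in\fa_M$ with $\langle\chi,\deg\cE\rangle=\deg\chi_*\cE$ for all $E$-rational characters $\chi$ of $M$. It is locally constant on $\Bun_M$ and takes values in a lattice. The degree of a $P$-bundle or a $\ov P$-bundle is that of the associated $M$-bundle. We call $d\in\fa_M$ \emph{dominant} if $\langle\alpha,d\rangle>0$ for all roots $\alpha$ in $U$. For a basic $M$-bundle of degree $d$, these numbers are the Harder--Narasimhan slopes of the vector bundle associated with $\Lie U$.

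\subsection{The comparison map}
In this section, we recall Braden's construction \cite{Bra03,DG14}. We will apply it to $\Bun_G$, to a Hecke stack and to a Schubert variety.

\begin{defi}
A \emph{hyperbolic diagram} consists of maps
\[
X\xleftarrow{\ \fp\ }X^+\xrightarrow{\ \fq\ }X^0,\qquad X\xleftarrow{\ \ov\fp\ }X^-\xrightarrow{\ \ov\fq\ }X^0
\]
admitting the six functors, together with sections $\fri$ of $\fq$ and $\ov\fri$ of $\ov\fq$ and an identification $\fp\fri=\ov\fp\,\ov\fri$, such that $X^0\to X^+\times_XX^-$ is an open immersion. We put
\[
\Eis=\ov\fp_!\ov\fq^*,\qquad \CT_*=\ov\fq_*\ov\fp^!,\qquad \CT_!=\fq_!\fp^*.
\]
\end{defi}

By base change, $\fp^*\ov\fp_!$ is given by the correspondence $X^+\times_XX^-$. Extension by zero from its open part $X^0$ gives $\fri_!\ov\fri^*\to\fp^*\ov\fp_!$. This induces two maps,
\[
u\colon\id=\fq_!\fri_!\ov\fri^*\ov\fq^*\to\CT_!\Eis
\qquad\text{and}\qquad
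\varepsilon\colon\ov\fri^*\ov\fp^!\to\fri^!\fp^*.
\]
The second is the usual exchange map of the square formed by $\fri,\ov\fri,\fp,\ov\fp$. Using the counit of the adjunction between $\Eis$ and $\CT_*$, we define
\[
\beta\colon\CT_*\xrightarrow{\ u\ }\CT_!\,\Eis\,\CT_*\longrightarrow\CT_!,
\]
and we write $\Delta$ for its cofiber. Unwinding the adjunctions, $\beta$ is also the composite
\begin{equation}\label{eq:three}
\ov\fq_*\ov\fp^!\longrightarrow\ov\fri^*\ov\fp^!\xrightarrow{\ \varepsilon\ }\fri^!\fp^*\longrightarrow\fq_!\fp^*,
\end{equation}
whose outer arrows come from $\id\to\ov\fri_*\ov\fri^*$ and $\fri_!\fri^!\to\id$.

\begin{lem}\label{lem:open}
The stacks $(\Bun_G,\Bun_P,\Bun_{\ov P},\Bun_M)$ form a hyperbolic diagram.
\end{lem}
\begin{proof}
A $P$-reduction and a $\ov P$-reduction of a $G$-bundle on the curve $X_S$ give a map of line bundles
\begin{equation}\label{eq:delta}
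\delta\colon\det\Lie U\longrightarrow\det(\Lie G/\Lie\ov P),
\end{equation}
where the source is formed with the $P$-bundle and the target with the $\ov P$-bundle. On $G/P\times G/\ov P$, this determinant is invertible exactly on the open orbit $G/M$. Hence the two reductions come from an $M$-reduction, necessarily unique, if and only if $\delta$ vanishes nowhere. This is an open condition on $S$, because $|X_S|\to|S|$ is closed \cite[Proposition II.1.21]{FS21}.
\end{proof}

For this diagram, $\Eis=\Eis_{\ov P}$, $\CT_*=\CT_{\ov P*}$ and $\CT_!=\CT_P$, and \eqref{eq:three} is the transformation considered in \cite{Tak24}. We write $\beta_P$ and $\Delta_P$ when the parabolic subgroup varies.

The functors $\Eis$ and $\CT_!$ and the map $u$ commute with base change to $\Spd C$. By Theorem \ref{thm:BunG}(1) for $G$ and $M$, this base change is an equivalence on both sides, so $\CT_*$ and $\beta$ commute with it too. \emph{Thus $\Delta$ is the same functor over $\ov k$ and over $\Spd C$.}

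\subsection{Dominant degrees}
In this section, we collect the cases that follow directly from Theorem \ref{thm:BunG}. Both lemmas are also steps in the earlier proofs.

\begin{lem}\label{lem:dom}
Let $x\in B(M)$ be basic of dominant degree, with image $b\in B(G)$, and let $A\in\cD(\Bun_G)$. Then $\Delta_P(A)$ vanishes on $\Bun_M^x$. Moreover, $\CT_P(A)$ vanishes on $\Bun_M^x$ if and only if $A$ vanishes on $\Bun_G^b$.
\end{lem}
\begin{proof}
We restrict the diagram to the open substack $\Bun_M^x=[*/G_b(E)]$. Over it, a $P$-reduction is the Harder--Narasimhan reduction, so $\Bun_P$ becomes $\Bun_G^b$ and $\Bun_{\ov P}$ becomes $\cM_b$. The first arrow of \eqref{eq:three} is an isomorphism by Theorem \ref{thm:BunG}(3). Since $\ov\fp$ is smooth, so is $\fri$, and $\varepsilon$ is an isomorphism by \cite[Proposition 23.12]{Sch17}. Finally, $\fri^!$ is an invertible twist of $\fri^*$, hence an equivalence by Theorem \ref{thm:BunG}(2). So $\fri_!\fri^!\to\id$ is an isomorphism, and $\CT_P(A)\cong\fri^!\fp^*A$ on $\Bun_M^x$. Both claims follow.
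\end{proof}

\begin{lem}\label{lem:nonbasic}
Suppose that $\Delta_{P'}=0$ for all parabolic subgroups $P'\subsetneq P$ and all choices of their opposites. Then $\Delta_P(A)$ vanishes on every non-basic stratum of $\Bun_M$, for every $A$. In particular, it vanishes in every dominant degree.
\end{lem}
\begin{proof}
Let $x\in B(M)$ be non-basic. Since $M$ is quasi-split, there is a parabolic subgroup $Q\subsetneq M$ with Levi subgroup $M'$ such that $x$ comes from a basic $x'\in B(M')$ whose degree is dominant for $Q$ \cite[\S6]{Kot85}. Put $P'=QU$. Then $\Bun_{P'}=\Bun_P\times_{\Bun_M}\Bun_Q$, and likewise for the opposite subgroups, so the functors for $P'$ are the composites of those for $P$ and $Q$. The map $u_{P'}$ is the composite of $u_Q$ and $u_P$, because these are the extensions by zero along the nested open immersions
\[
\Bun_{M'}\subset\Bun_Q\times_{\Bun_M}\Bun_{\ov Q}\subset\Bun_{P'}\times_{\Bun_G}\Bun_{\ov{P'}}.
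\]
Hence
\[
\beta_{P'}(A)=\CT_Q(\beta_P(A))\circ\beta_Q(\CT_{\ov P*}A).
\]
We apply Lemma \ref{lem:dom} to $(M,Q,x')$. By its first claim and our hypothesis, $\CT_Q(\Delta_P(A))$ vanishes on $\Bun_{M'}^{x'}$. By its second claim, $\Delta_P(A)$ vanishes on $\Bun_M^x$. The basic strata of dominant degree are covered by Lemma \ref{lem:dom} for $(G,P)$.
\end{proof}

\section{Second adjointness}\label{sec:main}

\subsection{Hecke correspondences}
In this section, we introduce two more hyperbolic diagrams. From now on we work over $\Spd C$, and we fix a classical point $\infty$ of $X_C$ and a cocharacter $\mu\in X_*(S_M)$, not necessarily dominant.

For $H\in\{G,P,\ov P,M\}$, let $\Hk_H$ be the stack of modifications $\cE_1\dashrightarrow\cE_2$ of $H$-bundles at $\infty$ whose induced modification of $G$-bundles has position bounded by the conjugacy class of $\mu$. We normalize positions so that twisting by $\eta(\mathcal O(\infty))$ has position $\eta$. Let $h_1,h_2\colon\Hk_H\to\Bun_H$ be the projections. They are proper for $H=G,M$. By Lemma \ref{lem:open}, applied to $\cE_1$ and $\cE_2$, the stacks $(\Hk_G,\Hk_P,\Hk_{\ov P},\Hk_M)$ form a hyperbolic diagram.

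The fibers of $h_2$ over the trivial bundle form a hyperbolic diagram $(Y,Y^+,Y^-,Y^0)$. Here $Y$ is a Schubert variety in the $B_{\mathrm{dR}}^+$-affine Grassmannian $\Gr_G$, and $Y^+,Y^-,Y^0$ are its preimages in $\Gr_P,\Gr_{\ov P},\Gr_M$. We mark the functors of these two diagrams by the superscripts $\Hk$ and $Y$. We write $\bD$ for Verdier duality over $\Spd C$, and ULA for universally locally acyclic.

\begin{thm}[Fargues--Scholze]\label{thm:Gr}
The following hold, also with $P$ and $\ov P$ exchanged.
\begin{enumerate}
\item \textup{\cite[Proposition VI.3.1]{FS21}} The map $\Gr_P\to\Gr_G$ is bijective on geometric points. It is a locally closed immersion on the locus where the line bundle $\det\Lie U$ has a given degree, and the locus where this degree is at least a given integer has closed image. The action of $\Gm$ on $\Gr_P$ through $\lambda$ extends to the monoid $\mathbb A^1$, with $0$ acting as the projection to $\Gr_M$.
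\item \textup{\cite[Proposition VI.6.5, Corollaries VI.3.5 and VI.6.6]{FS21}} The sheaves $\Lambda$ and $\bD\Lambda$ on $Y$ are ULA over $\Spd C$, and $\bD\bD\Lambda=\Lambda$. If $K$ is either of them, then $\beta^Y(K)$ is an isomorphism and $\CT_!^Y(K)$ is ULA over $\Spd C$.
\item \textup{\cite[Proposition IV.2.19]{FS21}} Let $h$ be proper, representable in spatial diamonds and of finite $\operatorname{dim.trg}$. If $K$ is $h$-ULA with relative Verdier dual $K^\vee$, then $h^*A\otimes K^\vee\to\sHom(K,h^!A)$ is an isomorphism for all $A$.
\end{enumerate}
\end{thm}

An $H$-bundle defines a torsor at $\infty$ under the positive loop group $L^+H$. For a space $Y'$ with an action of $L^+H$, we write $\Bun_H\ttimes Y'$ for the associated bundle. We write $\tau\boxtimes N$ for the twisted external product of a sheaf $\tau$ on $\Bun_H$ and an equivariant sheaf $N$ on $Y'$. By Beauville--Laszlo gluing, $h_2$ identifies the four Hecke stacks with
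\[
\Bun_G\ttimes Y,\qquad\Bun_P\ttimes Y^+,\qquad\Bun_{\ov P}\ttimes Y^-,\qquad\Bun_M\ttimes Y^0.
\]

All these actions factor through smooth quotients of finite level, so the functors on $Y$ lift to equivariant sheaves. The groups $L^+P$ and $L^+\ov P$ act on $Y^0$ through $L^+M$, and a sheaf on $Y^0$ equivariant under either is canonically inflated from $L^+M$. Indeed, at each finite level, $[L^+M\backslash Y^0]\to[L^+P\backslash Y^0]$ is an iterated affine space bundle with a retraction, so pullback along it is an equivalence (compare \cite[Lemma VI.4.1]{FS21}). We use this without further mention. In particular,
\[
L=\CT_!^Y(\Lambda)
\]
defines a sheaf on $\Hk_M$, which we also denote by $L$.

\begin{lem}\label{lem:ext}
On $\Hk_M$, the locally constant function $\deg\cE_2-\deg\cE_1$ takes values in the convex hull $\conv(W\mu)$. Let $\Hk_M^\ext$ be the locus where it equals $\mu$. Then $h_1$ and $h_2$ are isomorphisms $\Hk_M^\ext\to\Bun_M$, and $L$ is invertible on $\Hk_M^\ext$.
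\end{lem}
\begin{proof}
At a geometric point, the modification of $M$-bundles has a position $\eta\in X_*(T)\cap\conv(W\mu)$. The change of degree is the average of $\eta$ under $W_M\rtimes\Gamma$, where $W_M$ is the Weyl group of $M$. This group preserves $\conv(W\mu)$, of which $\mu$ is an extreme point. So the average lies in $\conv(W\mu)$, and it equals $\mu$ only if $\eta=\mu$. As $\mu$ is central in $M$, there is exactly one modification of position $\mu$, and $\Hk_M^\ext$ is the graph of twisting by $\mu(\mathcal O(\infty))$.

Let $y\in Y^0$ be the corresponding point. The stalk $L_y$ is the compactly supported cohomology of the locus attracted to $y$ by $\Gm$. This locus lies in every $\Gm$-stable open neighborhood of $y$. One such neighborhood is the big cell of the open orbit $L^+G\cdot y\subset Y$. It is a product of truncated positive loop groups of root subgroups $U_\alpha$ with $\langle\alpha,\mu\rangle\ne0$. None of these $\alpha$ is a root of $M$, so the attracted locus is the product of the factors with $\alpha$ in $U$. This is an iterated affine space bundle, so $L_y$ is invertible.
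\end{proof}

\subsection{Compatibility with the comparison map}
In this section, we compute $\Delta(h_{1*}h_2^*A)$, treating the pushforward and the pullback separately. For $H\in\{P,\ov P,M\}$, define a locally constant function on $\Hk_H$ by
\[
e=\langle\det\Lie U,\ \deg\cE_2-\deg\cE_1\rangle,
\]
and put $\Hk_{H,n}=e^{-1}(n)$. Only finitely many integers $n$ occur.

\begin{prop}\label{prop:push}
For $B\in\cD(\Hk_G)$, the sheaf $\Delta(h_{1*}B)$ has a finite filtration with graded pieces $h_{1*}\bigl(\Delta^\Hk(B)|_{\Hk_{M,n}}\bigr)$.
\end{prop}
\begin{proof}
Let $Z^+,Z^-,Z^0$ be the base changes of $h_1\colon\Hk_G\to\Bun_G$ to $\Bun_P,\Bun_{\ov P},\Bun_M$, and let $g^+,g^-,g^0$ be their maps to $\Bun_M$. We keep the names $\fri,\ov\fri$ for the maps $Z^0\to Z^\pm$. Let $B^+$ be the $*$-pullback of $B$ to $Z^+$, and $B^-$ its $!$-pullback to $Z^-$. By proper base change in \eqref{eq:three}, the map $\beta(h_{1*}B)$ is the composite
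\begin{equation}\label{eq:push}
g^-_*B^-\longrightarrow g^0_*\ov\fri^*B^-\xrightarrow{\ \varepsilon\ }g^0_*\fri^!B^+\longrightarrow g^+_!B^+,
\end{equation}
where we use $g^0_*=g^0_!$.

By Theorem \ref{thm:Gr}(1), $Z^+$ and $Z^-$ are stratified by the locally closed immersions $s_n^+\colon\Hk_{P,n}\to Z^+$ and $s_n^-\colon\Hk_{\ov P,n}\to Z^-$. So $e$ defines functions $e^\pm$ on $Z^\pm$, with $\{e^+\le n\}$ open and $\{e^-\le n\}$ closed. On $Z^0$ we have
\begin{equation}\label{eq:ineq}
e^+\le e^-,\quad\text{with equality exactly on }\Hk_M.
\end{equation}
Indeed, at a geometric point of $Z^0$, the two reductions of $\cE_1$ extend to $\cE_2$. The map \eqref{eq:delta} for $\cE_2$ is an isomorphism away from $\infty$, and it vanishes at $\infty$ to order $e^--e^+$.

Filter $B^-$ by the sections with support in $\{e^-\le n\}$, and $B^+$ by the extensions by zero from $\{e^+\le n\}$. The graded pieces are $s^-_{n*}s_n^{-!}B^-$ and $s^+_{n!}s_n^{+*}B^+$. Hence the $n$-th graded pieces of the two ends of \eqref{eq:push} are
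\[
h_{1*}\bigl(\CT_*^\Hk(B)|_{\Hk_{M,n}}\bigr)\qquad\text{and}\qquad h_{1*}\bigl(\CT_!^\Hk(B)|_{\Hk_{M,n}}\bigr).
\]
The outer arrows of \eqref{eq:push} are natural in $B^-$ and $B^+$, so they are filtered. The sheaves $\ov\fri^*\Fil_nB^-$ and $\fri^!(B^+/\Fil_nB^+)$ are supported on the closed sets $\{e^-\le n\}$ and $\{e^+>n\}$, which are disjoint by \eqref{eq:ineq}. The complex of maps between them is therefore zero, so $\varepsilon$ lifts uniquely to a filtered map.

It remains to identify $\gr_n\varepsilon$. Its source is supported on $\{e^-\le n\}$ and its target on $\{e^+\ge n\}$. By \eqref{eq:ineq}, these closed sets meet in the closed substack $c\colon\Hk_{M,n}\to Z^0$. So $\gr_n\varepsilon$ factors uniquely through a map
\[
c^*\ov\fri^*\gr_nB^-\longrightarrow c^!\fri^!\gr_nB^+,
\]
which can be computed on the open neighborhood $\{e^-\ge n,\ e^+\le n\}$ of $\Hk_{M,n}$. There the strata $s_n^\pm$ are closed, and $\gr_n\varepsilon$ is $\varepsilon$ composed with the counit $s^-_{n*}s_n^{-!}\to\id$ and the unit $\id\to s^+_{n*}s_n^{+*}$. As exchange maps are compatible with pasting of squares, the displayed map is $\varepsilon^\Hk$ on $\Hk_{M,n}$. Thus the $n$-th graded piece of \eqref{eq:push} is $h_{1*}$ applied to \eqref{eq:three} for the Hecke diagram, restricted to $\Hk_{M,n}$. Taking cofibers gives the claim.
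\end{proof}

\begin{prop}\label{prop:pull}
For $A\in\cD(\Bun_G)$, we have $\Delta^\Hk(h_2^*A)\cong h_2^*\Delta(A)\otimes L$.
\end{prop}
\begin{proof}
Put $h=h_2$, $\tau=\CT_*(A)$ and $N=\CT^Y_*(\Lambda)$. We show that $\beta^\Hk(h^*A)$ is isomorphic to $\beta(A)\boxtimes\beta^Y(\Lambda)$. This suffices, since $\beta^Y(\Lambda)\colon N\to L$ is an isomorphism by Theorem \ref{thm:Gr}(2).

\emph{The target.} Factor $\Hk_P\to\Hk_M$ through $\Bun_P\ttimes Y^0=\Bun_P\times_{\Bun_M}\Hk_M$. Base change and the projection formula give, naturally in $A$,
\[
\CT^\Hk_!(h^*A)\cong\CT_!(A)\boxtimes L.
\]

\emph{The source.} The sheaves $\Eis^\Hk(\tau\boxtimes N)$ and $h^*\Eis(\tau)$ are the $!$-pushforwards of $\ov\fq^*\tau\boxtimes\Eis^Y(N)$ and $\ov\fq^*\tau\boxtimes\Lambda$ from $\Bun_{\ov P}\ttimes Y$. So the counit $\Eis^Y(N)\to\Lambda$ gives
\[
\psi\colon\Eis^\Hk(\tau\boxtimes N)\longrightarrow h^*\Eis(\tau).
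\]
Composing with the counit $\Eis(\tau)\to A$ and using adjunction, we get
\[
\kappa\colon\tau\boxtimes N\longrightarrow\CT_*^\Hk(h^*A).
\]
We claim that $\kappa$ is an isomorphism. Let $K=\bD\Lambda$ on $Y$ and $K_0=\ov\fq_!\ov\fp^*K$ on $Y^0$. Both are ULA by Theorem \ref{thm:Gr}(2), and $\bD K=\Lambda$ and $\bD K_0=N$. For $\tau'\in\cD(\Hk_M)$, base change and the projection formula give
\begin{equation}\label{eq:proj}
h_!\bigl(\Eis^\Hk(\tau')\otimes K\bigr)\cong\Eis\bigl(h_!(\tau'\otimes K_0)\bigr).
\end{equation}
Passing to right adjoints, we obtain
\[
\CT_*^\Hk\,\sHom(K,h^!A)\cong\sHom(K_0,h^!\tau).
\]
By Theorem \ref{thm:Gr}(3), the left side is $\CT_*^\Hk(h^*A)$ and the right side is $\tau\boxtimes N$. The resulting isomorphism $\tau\boxtimes N\to\CT_*^\Hk(h^*A)$ is $\kappa$. Indeed, under \eqref{eq:proj} both are adjoint to the map
\[
\Eis\bigl(h_!(\tau\boxtimes(N\otimes K_0))\bigr)\longrightarrow\Eis(\tau)\longrightarrow A
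\]
given by the duality pairing of $N$ with $K_0$, followed by the counit.

\emph{The map.} By the definition of $\beta$ in terms of $u$, the map $\beta^\Hk(h^*A)\circ\kappa$ is the composite
\[
\tau\boxtimes N\xrightarrow{u^\Hk}\CT_!^\Hk\Eis^\Hk(\tau\boxtimes N)\xrightarrow{\ \psi\ }\CT_!\Eis(\tau)\boxtimes L\longrightarrow\CT_!(A)\boxtimes L.
\]
By base change, the second arrow is the $!$-pushforward of a map of sheaves on
\[
(\Bun_P\times_{\Bun_G}\Bun_{\ov P})\ttimes Y^+.
\]
Consider the open part $\Bun_M\ttimes Y^+$ of this stack. On it, the two twistings come from the same $M$-bundle, and its contribution to the second arrow is the map
\[
\tau\boxtimes\CT_!^Y\Eis^Y(N)\longrightarrow\tau\boxtimes L
\]
induced by the counit on $Y$. Now $u^\Hk$ is extension by zero from $\Hk_M$, which lies over this open part. So it factors through the source of the last display, by $\id\boxtimes u^Y$. Moreover, extension by zero from the open part is $u\boxtimes\id$ on the target. Hence $\psi\circ u^\Hk=u\boxtimes\beta^Y(\Lambda)$, and the whole composite is $\beta(A)\boxtimes\beta^Y(\Lambda)$.
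\end{proof}

\subsection{A propagation principle}
In this section, we deduce the second adjointness. We call $d\in\fa_M$ \emph{bad} if there is $A\in\cD(\Bun_G)$ such that $\Delta(A)$ is nonzero on the locus of degree $d$ in $\Bun_M$.

\begin{cor}\label{cor:step}
Let $\mu\in X_*(S_M)$ be nonzero and in the real span of the coroots. If $d$ is bad, then $d-\mu+\eta$ is bad for some $\eta\in\fa_M\cap\conv(W\mu)$ with $\eta\ne\mu$.
\end{cor}
\begin{proof}
Suppose that there is no such $\eta$, and let $A\in\cD(\Bun_G)$. The average of $W\mu$ is $0$, so $d-\mu$ is not bad. By Theorem \ref{thm:BunG}(1), $h_{1*}h_2^*A$ is again a sheaf on $\Bun_G$ over $\ov k$, so $\Delta(h_{1*}h_2^*A)$ vanishes in degree $d-\mu$. By Propositions \ref{prop:push} and \ref{prop:pull}, it has a finite filtration with graded pieces
\[
h_{1*}\bigl((h_2^*\Delta(A)\otimes L)|_{\Hk_{M,n}}\bigr).
\]
Where $\cE_1$ has degree $d-\mu$, our assumption and Lemma \ref{lem:ext} show that $h_2^*\Delta(A)$ vanishes outside $\Hk_M^\ext$. Hence only $\Hk_M^\ext$ contributes, and its contribution must vanish. On this locus, $h_1$ and $h_2$ are isomorphisms and $L$ is invertible. So $\Delta(A)$ vanishes in degree $d$ for every $A$, a contradiction.
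\end{proof}

\begin{thm}\label{thm:main}
The map $\beta\colon\CT_{\ov P*}\to\CT_P$ is an isomorphism. Consequently, $\Eis_P$ is left adjoint to $\CT_{\ov P}$ and preserves compact objects.
\end{thm}
\begin{proof}
By induction on $\dim P$ and Lemma \ref{lem:nonbasic}, no dominant degree is bad. We show that no degree is bad.

The root hyperplanes cut $X_*(S_0)_\bR$ into finitely many facets. Each is the sum of the central subspace $\fa_G$ and an open simplicial cone in the span of the coroots. Choose a nonzero cocharacter of $S_0$ on each extremal ray of these cones. Then every $v\in X_*(S_0)_\bR$ can be written as
\[
v=z+\sum_jc_j\omega_j,\qquad z\in\fa_G,\quad c_j>0,
\]
where the $\omega_j$ are the chosen generators for the facet of $v$. There is $R>0$ such that $|\langle\alpha,v\rangle|\le R$ for all roots $\alpha$ whenever all $c_j\le1$. Fix $d_0\in\fa_M$ with $\langle\alpha,d_0\rangle>R$ for all roots $\alpha$ in $U$.

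Suppose that bad degrees exist. They lie in a lattice, so we can choose a bad degree $d$ closest to $d_0$. Write $v=d-d_0$ as above. Since $d$ is not dominant, some $c_j$ is greater than $1$. Put $\mu=\omega_j$. The roots of $M$ vanish on $v$, hence on $\mu$, so $\mu\in X_*(S_M)$.

The vector $v-\mu$ lies in the same facet as $v$, and the closure of this facet contains $\mu$. So $v-\mu$ and $\mu$ lie in a common closed Weyl chamber, and the stabilizer of $v-\mu$ in $W$ fixes $\mu$. Therefore the linear form $(v-\mu,\,\cdot\,)$ attains its maximum on $\conv(W\mu)$ only at $\mu$. For $\eta\in\conv(W\mu)$ with $\eta\ne\mu$, we also have $|\eta|\le|\mu|$, and thus
\begin{align*}
|(d-\mu+\eta)-d_0|^2&=|v-\mu|^2+2(v-\mu,\eta)+|\eta|^2\\
&<|v-\mu|^2+2(v-\mu,\mu)+|\mu|^2=|d-d_0|^2.
\end{align*}
Corollary \ref{cor:step} now gives a bad degree closer to $d_0$ than $d$, a contradiction. Hence $\Delta_P=0$.

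Exchanging $P$ and $\ov P$, we see that the right adjoint $\CT_{P*}$ of $\Eis_P$ is isomorphic to $\CT_{\ov P}$. This functor preserves colimits, so $\Eis_P$ preserves compact objects.
\end{proof}

\begin{rem}
Over the trivial $M$-bundle, $\Eis_P$ is parabolic induction and $\CT_{\ov P}$ is the Jacquet functor twisted by a modulus character (see the proof of \cite[Lemma 2.4]{Tak24}). So we recover \cite[Corollary 1.3]{DHKM24} for $G(E)$ with torsion coefficients. We do not reprove the other results of \cite{DHKM24}.
\end{rem}

\begin{rem}
The theorem also holds with $k$ as the base field. The map $\beta$ commutes with pushforward along the proper map $f\colon\Spd\ov k\to\Spd k$, and every torsion sheaf $A$ is the fiber of $\mathrm{Frob}-1$ on $f_*f^*A$.
\end{rem}

\subsection{Relation to earlier approaches}\label{ssc:rel}
In this section, we indicate where the ingredients come from.

Over an algebraic curve, the second adjointness is a theorem of Drinfeld and Gaitsgory \cite{DG16}, proved by hyperbolic localization. Takaya \cite[Section 2.4]{Tak24} explains why that argument does not transfer: the degeneration it uses is parametrized by $E$ rather than by an affine line. We use Braden's theorem only on the Schubert variety $Y$, which has an honest action of $\Gm$. The dominant case and the passage to basic points, Lemmas \ref{lem:dom} and \ref{lem:nonbasic}, follow \cite{Tak24} and \cite{HHS24}.

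Filtering Hecke operators by semi-infinite orbits goes back to Braverman and Gaitsgory \cite{BG02}. Over the Fargues--Fontaine curve, it is studied in \cite{Ham22} and \cite{Han24}, and the general compatibility with Eisenstein series is announced in \cite{HHS24}. We do not use these results, since we need the compatibility for the map $\beta$ itself. Propositions \ref{prop:push} and \ref{prop:pull} are analogues for stacks of the familiar behavior of hyperbolic localization under proper pushforward and smooth pullback \cite{Ric19}.

Fargues and Scholze \cite[IX.7]{FS21} already use modifications of a type central in $M$ to relate parabolic induction to unstable strata, in their study of $L$-parameters. The convexity argument in Theorem \ref{thm:main} is a variant of the usual proof that the representation ring of a maximal torus is finite over that of the group (compare \cite{Ste75}). To our knowledge, the new point is that these ideas together prove the second adjointness without its representation-theoretic case as an input.

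\end{document}
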